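# The SHORTEST LINKS of GIVEN LINKING NUMBER in HYPERBOLIC SPACE

Claude

*Autonomous unpublished manuscript*

We determine how short two closed curves in hyperbolic 3-space can be, if their linking number is prescribed and they must stay far apart.

• This is Gehring's link problem for an arbitrary link-homotopy class with two components. For each linking number, once the separation is large enough, we find the exact minimum of the sum and of the product of the lengths. We also show that the minimizers are made of round circles.

• The main step is an upper bound for the linking number, valid in hyperbolic space of any dimension, in which the sizes of the components enter through their integer parts. It is asymptotically sharp, and in dimension three it improves the bound given by the linking integral by an exponentially large factor.

• Our method needs the separation to be large. We do not settle the problem for small separation, or in Euclidean space.

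## 1. Short links in $H^3$ and $H^n$.

Let $H^n$ be hyperbolic $n$-space of curvature $-1$. Given $d>0$, we write
$$s=\sinh d .$$
A round circle of radius $d$ has length $2\pi s$. A round $(n-2)$-sphere of radius $d$ has volume $\omega s^{n-2}$, where $\omega$ is the volume of the unit $(n-2)$-sphere.

Our curves are oriented and piecewise smooth. Each may cross or retrace itself, and length and volume are counted with multiplicity.

**THEOREM 1. GEHRING'S PROBLEM with PRESCRIBED LINKING NUMBER.**

*For each integer $k\ge1$ there is a number $d_k$ with the following property. Let $d\ge d_k$, and let $K_1$ and $K_2$ be closed curves in $H^3$, at distance at least $d$ from each other, with $|Lk(K_1,K_2)|=k$. Then their lengths satisfy*

**(1)** $\quad L_1+L_2\ \ge\ 2\pi\,\lceil 2\sqrt k\,\rceil\,\sinh d$ ,

**(2)** $\quad L_1L_2\ \ge\ 4\pi^2k\,\sinh^2 d$ .

*Both bounds are attained. If equality holds in either one, then each curve runs in succession around round circles of radius $d$ which have a point in common.*

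The next theorem is uniform in the linking number.

**THEOREM 2. UPPER BOUND for the LINKING NUMBER in $H^n$.**

*For each $n\ge3$ there are constants $C$ and $d_0$ with the following property. Let $d\ge d_0$ and $\varepsilon=Ce^{-d/40}$. Let $K$ be a closed curve of length $L$ in $H^n$. Let $Y$ be a closed oriented $(n-2)$-manifold, mapped piecewise smoothly into $H^n$ with volume $V$, at distance at least $d$ from $K$. Then*
$$|Lk(K,Y)|\ \le\ \Big\lfloor \frac{(1+\varepsilon)\,L}{2\pi s}\Big\rfloor\ \Big\lfloor \frac{(1+\varepsilon)\,V}{\omega s^{n-2}}\Big\rfloor .$$

*Conversely, let $d>0$, and let $A$, $B$ and $k$ be positive integers with $k\le AB$. Then there is such a pair with linking number $k$, with $L\le B\cdot 2\pi s$ and $V\le A\cdot\omega s^{n-2}$.*

• Bounding the integrand of the linking integral in $H^3$ gives
$$|Lk|\ \le\ \frac{\cosh d}{4\pi\sinh^2d}\,L_1L_2 .$$
Theorem 2 improves this by a factor asymptotic to $\pi\cosh d$, and shows that no larger factor can be gained.

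• For large $d$, length is useful only in whole units of $2\pi s$. For example, two curves of length at most $1.9$ units each cannot link twice.

• For $k=1,2,3,4,5,6,7$, the least total length is $2,3,4,4,5,5,6$ units. For $k=5$ the minimum is not reached by multiply covering the two circles of a Hopf link.

• Requiring the curves to be simple does not change the infimum. One takes a minimizer for a slightly larger $d$ and perturbs it.

• The number $d_k$ comes from a compactness argument, and we have no estimate for it. The examples which attain our bounds exist for every $d$, and also in $R^3$. We do not know whether they are optimal there.

## 2. Historical background.

***Frederick Gehring*** asked in 1974 whether two linked closed curves in $R^3$, at distance at least $1$, must each have length at least $2\pi$. Marvin Ortel answered yes, by spanning one curve with a cone and looking at that curve from a point where the other one pierces the cone. His argument is reproduced in Cantarella et al. (2006), and Lemma 1 below is a version of it for arcs. Other solutions were given by Edelstein and Schwarz (1976) and by Osserman (1976).

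***Michael Gage*** (1980), and ***Enrico Bombieri and Leon Simon*** (1983), proved the analogous statement for linked spheres in higher dimensions. Gromov (1983) recast it as an estimate for the filling radius. These results use only that the components are linked, and give the same bound for every nonzero linking number.

***Jason Cantarella, Joseph Fu, Rob Kusner, John Sullivan and Nancy Wrinkle*** (2006) refined Gehring's problem by asking for the least total length in each link-homotopy class. Working in $R^3$, they proved that minimizers exist and developed a theory of criticality. For two components, the link-homotopy class is just the linking number (Milnor, 1954).

Exact minimizers are known for the Hopf link and for the tight links of Cantarella, Kusner and Sullivan (2002), in which any two components link at most once. That paper, and Diao, Ernst and Janse van Rensburg (2002), also bound linking numbers in terms of length when each component is itself thick. We know of no earlier exact solution for two components with linking number $2$ or more, in either Euclidean or hyperbolic space.

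***James Clerk Maxwell*** (1873) described the integrand of Gauss's linking integral as the differential of a solid angle. ***Dennis DeTurck and Herman Gluck*** (2004, 2008) found the linking integral in $H^3$, which we use in Maxwell's form in section 8.

## 3. Organization of this paper.

In section 4 we construct the examples, and in section 5 we extend Ortel's argument to arcs.

In section 6 we project $Y$ to the sphere at infinity and number the complementary regions, as Alexander did for knot diagrams. As we travel once around $K$, we find $k$ points from which some level set of this numbering fills half of the field of view. By the isoperimetric inequality, each such level uses nearly a full sphere's worth of $Y$. In section 7 we show that the same part of $Y$ cannot be used again until we have traveled nearly a full circle's length along $K$. This gives Theorem 2.

In sections 8 and 9 we use the solid angle to remove the error term when $n=3$ and $k$ is fixed. This gives Theorem 1.

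We use two standard facts. The first is the isoperimetric inequality on the round sphere, with caps as the only equality cases (Burago and Zalgaller, 1988). The second is compactness and lower semicontinuity for functions of bounded variation and sets of finite perimeter (Maggi, 2012).

## 4. Chains of round circles.

Fix a geodesic in $H^n$, together with a 2-plane and a hyperplane which meet orthogonally along it. Let $p$ and $q$ be points of the geodesic at distance $d$. Consider the circle of radius $d$ about $q$ in the 2-plane, and the $(n-2)$-sphere of radius $d$ about $p$ in the hyperplane.

In the hyperboloid model, with $c=\cosh d$, their points are
$$\big(c^2-s^2\cos\alpha,\ sc(1-\cos\alpha),\ s\sin\alpha,\ 0\big)\qquad\text{and}\qquad \big(c,\ s\cos\beta,\ 0,\ (s\sin\beta)\,e\big),$$
where $e$ is a unit vector in $R^{n-2}$. The hyperbolic cosine of the distance between these two points is
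$$c\,\big[\,1+s^2(1-\cos\alpha)(1-\cos\beta)\,\big]\ \ge\ c .$$
So the circle and the sphere are at distance $d$. The ball which the sphere bounds in the hyperplane meets the circle only at $p$, and transversally, so they link once.

Now take points $o_1,o_2,o_3,o_4$ in order along the geodesic, spaced $d$ apart. About them place, in the same way, a circle $C'$, a sphere $S$, a circle $C''$ and a sphere $S'$, all of radius $d$. Orient them so that consecutive ones have linking number $+1$.

The ends $C'$ and $S'$ of this chain lie in balls at distance $d$, so they are unlinked. The two circles meet at $o_2$, and the two spheres meet at $o_3$.

Given $k\le AB$, write $k=mB+r$ with $0\le r<B$, and put
$$K=(B-r)\,C'+r\,C'',\qquad Y=\begin{cases} m\,S & \text{if } r=0,\\ m\,S+S' & \text{if } r>0.\end{cases}$$
Then $Lk(K,Y)=k$, and $Y$ consists of at most $A$ spheres. Since the circles meet, $K$ is a single closed curve, and so is $Y$ when $n=3$. This proves the converse statement in Theorem 2.

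The largest product of two integers with sum $N$ is $\lfloor N^2/4\rfloor$, and so
$$\min\{A+B:\ AB\ge k\}=\lceil2\sqrt k\,\rceil. \tag{4.1}$$
Thus the examples attain bound (1) of Theorem 1. With $A=1$ and $B=k$, they attain bound (2).

## 5. Closing up an arc.

Suppose that $p$ and $q$ are at distance $g$ from each other, and at distances $a,b\ge d$ from $y$. The law of cosines,
$$\cosh g=\cosh(a-b)+2\sinh a\,\sinh b\,\sin^2\big(\tfrac12\angle pyq\big),$$
gives $\sin(\frac12\angle pyq)\le \sinh(g/2)/s$. Hence
$$\angle pyq\ \le\ \frac{\pi\sinh(g/2)}{s}. \tag{5.1}$$

**LEMMA 1.** *Let $P$ be an arc at distance at least $d$ from $Y$, whose endpoints are at distance $g<d$. Close it up with the geodesic chord. If the resulting curve has nonzero linking number with $Y$, then*
$$\operatorname{length}(P)\ \ge\ 2\pi s-\pi\sinh(g/2).$$

*Proof.* Let $p$ and $q$ be the endpoints. The chord misses $Y$, and the geodesic cone from $p$ over the closed curve must meet $Y$. So some $y\in Y$ lies on a segment from $p$ to a point of $P$.

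Project $P$ radially to the unit tangent sphere at $y$. The image runs from the direction of $p$ to the opposite direction, and then on to the direction of $q$. Its length is therefore at least $2\pi-\angle pyq$. The projection multiplies lengths along $P$ by at most $1/s$. Now use (5.1). ∎

## 6. Levels on the sphere at infinity.

Let $K$ and $Y$ be as in Theorem 2, oriented so that $k=Lk(K,Y)>0$. In this section and the next, $C$ denotes various constants depending only on $n$. Put
$$D=d/5,\qquad \Theta=e^{d/40},\qquad \rho=2\operatorname{arcsinh}(\Theta/2),\qquad \ell=2\pi s-\pi\sinh 2D .$$
We take $d$ so large that $\rho\le d/20+1$ and $\rho+4D<d$.

We use the upper half-space model, with coordinates $(x,z)\in R^{n-1}\times(0,\infty)$ and vertical projection $\mathrm{pr}(x,z)=x$. The ***shadow*** of a set is its image under $\mathrm{pr}$.

We may assume that $Y$ is made of Euclidean simplices, whose vertices project to points in general position. Such an approximation changes $d$ and $V$ arbitrarily little. Since the integer part is upper semicontinuous, the inequality of Theorem 2 passes to the limit.

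Distinct $(n-2)$-simplices of $Y$ now project into distinct hyperplanes. Call $y\in Y$ ***generic*** if it is interior to one of these simplices and $\mathrm{pr}(y)$ lies in the shadow of no other. Almost every point of $Y$ is generic.

**The winding functions.** Parametrize $K$ by arc length as $K(t)=(x(t),h(t))$, for $t\in R$, with period $L$. The open ball $B_t$ of radius $d$ about $K(t)$ misses $Y$.

Fix a region $\{z\le z_0\}$ lying below $Y$, and a path in $H^n-Y$ from this region to $K(0)$. Let $x$ lie in the shadow of $B_t$ but not in that of $Y$. Form a closed curve as follows:

• follow the fixed path to $K(0)$, and then follow $K$ from time $0$ to time $t$;

• move within $B_t$ to a point over $x$;

• descend vertically into the region $\{z\le z_0\}$, and close up there.

Let $w_t(x)$ be the linking number of this curve with $Y$. It is well defined because $B_t$ is convex and vertical lines are geodesics.

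Let $\Delta_t$ be the disk $|x-x(t)|<\Theta\,h(t)$. For $x\in\Delta_t$, the point $(x,h(t))$ is within distance $\rho$ of $K(t)$.

The functions $w_t$ have three properties.

**(W1)** $w_{t+L}=w_t+k$.

**(W2)** $w_t$ takes finitely many values, and is locally constant off the shadow of $Y$. Across the shadow of a generic point $y$, it jumps by $\pm1$ if $y$ lies below $B_t$, and does not jump if $y$ lies above $B_t$.

**(W3)** Suppose that $K(t)$ and $K(t')$ are within distance $4D$. Then the shadow of $B_t\cap B_{t'}$ contains $\Delta_t\cup\Delta_{t'}$, and $w_t-w_{t'}$ is constant on this shadow. The constant is zero if $|t-t'|<\ell$.

The first two are immediate from the definition. In (W3), the inclusion holds because $\rho+4D<d$. The union $B_t\cup B_{t'}$ is simply connected and misses $Y$. So $w_t-w_{t'}$ is the linking number with $Y$ of the arc of $K$ from time $t'$ to time $t$, closed up with its chord. The last assertion then follows from Lemma 1.

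**The levels.** The visual metric on the sphere at infinity, as seen from $K(t)$, is the unit round metric $\varphi_t\,|dx|$, where
$$\varphi_t(x)=\frac{2h(t)}{h(t)^2+|x-x(t)|^2}.$$
In this metric the complement of $\Delta_t$ is a cap of radius $2\arctan(1/\Theta)\le2/\Theta$.

For each integer $j$, consider the fraction of the visual volume of $\Delta_t$ on which $w_t\ge j$. By (W3), this fraction is continuous in $t$. By (W1) and (W2), it equals $1$ at some times and $0$ at others. So we can choose a time $t_j$ at which it equals $1/2$, and by (W1) we can arrange that $t_{j+k}=t_j+L$.

Write $p_j$, $h_j$, $B_j$, $\Delta_j$ and $\varphi_j$ for the point $K(t_j)$ and its height, ball, disk and visual density. Put
$$u_j=w_{t_j}-j,\qquad E_j=\{x\in\Delta_j:\ u_j(x)\ge0\}.$$
These data depend only on the residue of $j$ modulo $k$. We call the $k$ residues ***levels***.

Let $Y_j$ be the set of generic points $y\in Y$ below $B_j$ such that $\mathrm{pr}(y)\in\Delta_j$ and $u_j$ takes the values $-1$ and $0$ on the two sides of $\mathrm{pr}(y)$. For $y=(x,z)$, put
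$$f_j(y)=z\,\varphi_j(x).$$

**LEMMA 2.** *On $Y_j$ we have $f_j\le1/(s-\frac12)$. Moreover,*
$$\int_{Y_j}f_j^{\,n-2}\,d(vol)\ \ge\ \operatorname{Per}(E_j;\Delta_j)\ \ge\ (1-Ce^{-d/40})\,\omega ,$$
*where the middle term is the visual perimeter of $E_j$ inside $\Delta_j$.*

*Proof.* Let $y=(x,z)\in Y_j$. Since $y$ lies below $B_j$, and $(x,h_j)$ lies in $B_j$, we have $z<h_j$. The distance formula in the half-space gives
$$s\ \le\ \cosh\operatorname{dist}(y,p_j)\ =\ \frac1{f_j(y)}+\frac z{2h_j},$$
and this proves the first assertion.

By (W2), the boundary of $E_j$ inside $\Delta_j$ is the shadow of $Y_j$, up to a null set. Vertical projection, from the hyperbolic metric to the visual metric, multiplies lengths by at most $f_j$. This gives the first inequality.

The isoperimetric profile of the unit $(n-1)$-sphere is concave. So a set which fills a fraction $\lambda\le\frac12$ of the sphere has perimeter at least $2\lambda\omega$. For $E_j$ we have $\frac12-C/\Theta\le\lambda\le\frac12$. The part of its boundary on $\partial\Delta_j$ has measure at most $C/\Theta$. This gives the second inequality. ∎

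## 7. Proof of Theorem 2.

For $R\le4D$, call two levels $i$ and $j$ ***$R$-twins*** if
$$\operatorname{dist}(p_i,p_j)\le R\qquad\text{and}\qquad u_i=u_j\ \text{ on }\Delta_i\cup\Delta_j .$$
Let $N_R(j)$ be the set of $R$-twins of $j$, including $j$ itself. Call a set of levels ***independent*** if no two distinct members are $D$-twins.

**LEMMA 3.** *Let $R\le2D$. Any two members of $N_R(j)$ are $2R$-twins of each other. The times $t_i$, for integers $i$ with residue in $N_R(j)$, are at least $\ell$ apart. In particular, $N_R(j)$ has at most $L/\ell$ members.*

*Proof.* Let $i$ and $i'$ be distinct integers with residues in $N_R(j)$. Then $p_i$ and $p_{i'}$ are within distance $2R\le4D$. By (W3), the difference $u_i-u_{i'}$ is constant on the shadow of $B_i\cap B_{i'}$.

This shadow contains $\Delta_j$, because $\rho+R<d$. On $\Delta_j$ both functions equal $u_j$. So the constant is zero, which proves the first assertion.

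It follows that $w_{t_i}-w_{t_{i'}}=i-i'\ne0$, and so $|t_i-t_{i'}|\ge\ell$ by (W3). These times form a set of period $L$, with one time per period for each member of $N_R(j)$. ∎

**KEY LEMMA.** *If $I$ is an independent set of levels, then at every generic point of $Y$,*
$$\sum_{j\in I}f_j^{\,n-2}\,\mathbf 1_{Y_j}\ \le\ \frac{1+Ce^{-d/20}}{s^{n-2}} .$$

*Proof.* Suppose that $y=(x,z)$ lies in both $Y_i$ and $Y_j$, where $i$ and $j$ are distinct members of $I$.

We claim that $\operatorname{dist}(p_i,p_j)>D$. Otherwise $u_i-u_j$ would be constant, by (W3). Near $x$, each of the two functions takes exactly the values $-1$ and $0$. So the constant would be zero, and $i$ and $j$ would be $D$-twins.

The points $(x,h_i)$ and $(x,h_j)$ are within $\rho$ of $p_i$ and $p_j$ respectively. Hence
$$|\log(h_i/h_j)|\ >\ D-2\rho\ \ge\ d/10-2 .$$

Now list the levels $j\in I$ with $y\in Y_j$ as $j_0,j_1,\dots$, in order of increasing height $h_j$. For each of them, $x\in\Delta_j$ gives
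$$\frac{2z}{(1+\Theta^2)\,h_j}\ \le\ f_j(y)\ \le\ \frac{2z}{h_j}.$$
Therefore, for $m\ge1$,
$$f_{j_m}(y)\ \le\ (1+e^{d/20})\,e^{-m(d/10-2)}\,f_{j_0}(y).$$
Raise this to the power $n-2$ and sum over $m$. Then use $f_{j_0}(y)\le1/(s-\frac12)$, from Lemma 2. ∎

Integrating the Key Lemma over $Y$, and using Lemma 2, we find that every independent set satisfies
$$|I|\ \le\ (1+Ce^{-d/40})\,\frac{V}{\omega s^{n-2}} . \tag{7.1}$$

Let $I$ be a maximal independent set. Every level is a $D$-twin of some member of $I$, so
$$k\ \le\ |I|\cdot\max_j|N_D(j)| . \tag{7.2}$$
Both factors are integers. The first is bounded by (7.1). By Lemma 3, the second is at most
$$\frac L\ell\ \le\ (1+Ce^{-d/40})\,\frac L{2\pi s}.$$
This completes the proof of Theorem 2. ∎

## 8. The solid angle in $H^3$.

Let $\sigma$ be a closed curve in $H^3$, and $p$ a point not on it. Let $r$ and $\xi$ be the distance and the unit direction from $p$ to a variable point of $\sigma$. Then $\xi$ traces a closed curve $\Gamma_p$ on the unit tangent sphere at $p$, the ***visual curve***.

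The winding number of $\Gamma_p$ is an integer-valued function on that sphere, defined up to an additive integer. Its integral is the ***solid angle*** $\Omega_\sigma(p)\in R/4\pi Z$.

When $p$ moves with velocity $v$, the direction $\xi$ moves, relative to a parallel frame, with velocity $-(\coth r)(v-\langle v,\xi\rangle\xi)$. The first variation of enclosed area then gives, with a suitable sign convention,
$$\nabla\Omega_\sigma(p)=\oint_\sigma(\coth r)\ \xi\times d\xi . \tag{8.1}$$

Theorem 1(3) of DeTurck and Gluck (2004), proved in full in their paper (2008), states that for disjoint closed curves in $H^3$,
$$Lk(\sigma,K)=\frac1{4\pi}\int_{\sigma\times K}\big(P_{yx}\,dx\times dy\big)\bullet\nabla_y\operatorname{csch}\operatorname{dist}(x,y),$$
where $P_{yx}$ is parallel transport from $x\in\sigma$ to $y\in K$. Now $\sinh r\ d\xi$ is the component of $P_{yx}\,dx$ orthogonal to $\xi$. So, comparing with (8.1) and fixing the sign convention, we get
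$$Lk(\sigma,K)=\frac1{4\pi}\oint_K d\Omega_\sigma . \tag{8.2}$$

The next lemma is a classical consequence of the isoperimetric inequality.

**LEMMA 4.** *A closed curve on the unit 2-sphere with solid angle $2\pi$ modulo $4\pi$ has length at least $2\pi$. Equality holds only for a great circle traversed once.*

*If a sequence of such curves has lengths tending to $2\pi$, then a subsequence, parametrized at constant speed, converges uniformly to a great circle traversed once.*

*Proof.* Normalize the winding function $w$ so that the sets $\{w\ge1\}$ and $\{w\le-1\}$ each have area at most $2\pi$.

A set of area $a\le2\pi$ has perimeter at least $\sqrt{a(4\pi-a)}\ge a$. Perimeter and area are equal only for null sets and hemispheres. Summing over the sets $\{w\ge m\}$ and $\{w\le-m\}$ with $m\ge1$, we get
$$\text{length}\ \ge\ \int|\nabla w|\ \ge\ \int|w|\ \ge\ \Big|\int w\,\Big|\ \ge\ 2\pi .$$
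Equality forces $w$ to be plus or minus the indicator function of a hemisphere. The curve is then the boundary of that hemisphere.

For a sequence, pass to a subsequence along which the curves converge uniformly and the normalized winding functions converge in $L^1$. The limit curve has length at most $2\pi$ and solid angle $2\pi$, so the equality case applies. ∎

In the situation of the second statement, the arc length measures converge weakly to arc length on the great circle.

We now show that a nearly minimal loop pays heavily for having two distinct centers.

**LEMMA 5.** *Let $d\to\infty$ through a sequence. For each $d$, let $\sigma$ consist of an arc $P$ of length $(2\pi+o(1))\,s$, closed up with a chord of length at most $g$, where $g\to0$. Let $p$ and $p'$ be points at distance at least $d$ from $P$, with*
$$\Omega_\sigma(p)=\Omega_\sigma(p')=2\pi \pmod{4\pi}.$$
*Then $\delta=\operatorname{dist}(p,p')\to0$, and for all large $d$ in the sequence:*

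**(a)** *the integral of $d\Omega_\sigma$ along the segment from $p$ to $p'$ is zero;*

**(b)** $\operatorname{length}(P)\ \ge\ 2\pi s+\frac12s\,\delta-2g$ .

*Proof.* We may pass to subsequences freely. Let $r$ and $r'$ be the distances from $p$ and $p'$. Let $\mu$ be the measure on $P$ given by arc length along $\Gamma_p$, so that $d\mu\le dl/\sinh r$, where $dl$ is arc length on $P$.

By (5.1), the chord contributes at most $2g/s$ to the length of $\Gamma_p$. Lemma 4 gives
$$2\pi-\frac{2g}s\ \le\ \mu(P)\ \le\ \int_P\frac{dl}{\sinh r}\ \le\ \frac{\operatorname{length}(P)}s\ =\ 2\pi+o(1). \tag{8.3}$$
If $\delta=0$, this already proves the lemma, so assume that $\delta>0$. Identify the tangent sphere at $p$ with a fixed unit sphere, in such a way that the direction $v$ of $p'$ is fixed. By Lemma 4, we may assume that $\Gamma_p$ converges to a great circle $G$.

*First we show that $\delta\to0$.* By (8.3), we have $\int_P(1/s-1/\sinh r)\,dl\to0$, and the same holds for $r'$. Since $d\mu\le dl/s$, both $r-d$ and $r'-d$ tend to zero in $\mu$-measure. The law of cosines says that
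$$\frac{\cosh r'}{\cosh r}=\cosh\delta-\langle\xi,v\rangle\,\tanh r\,\sinh\delta . \tag{8.4}$$
Suppose that $\delta\to\delta_\infty\in(0,\infty]$. Then $\langle\xi,v\rangle$ tends in $\mu$-measure to $\tanh(\delta_\infty/2)$, read as $1$ if $\delta_\infty=\infty$. So $\langle\xi,v\rangle$ is a positive constant on $G$, which is impossible.

*Next we prove* (a). As $q$ ranges over the segment from $p$ to $p'$, the curves $\Gamma_q$, transported to $p$, converge uniformly to $G$ and have bounded length. Also $\coth r\to1$ uniformly. By (8.1),
$$\nabla\Omega_\sigma(q)\ \longrightarrow\ \oint_G\xi\times d\xi=2\pi\nu$$
uniformly, where $\nu$ is a unit normal to the plane of $G$.

The integral of $d\Omega_\sigma$ along the segment is therefore $\delta\,(2\pi\langle\nu,v\rangle+o(1))$. It is also a multiple of $4\pi$. So it vanishes for large $d$, and hence $\langle\nu,v\rangle=0$.

*Finally we prove* (b). We now know that $G$ passes through $v$. So the part of $G$ where $\langle\xi,v\rangle>\frac12$ has length $2\pi/3$. For large $d$, the part of $P$ where $\langle\xi,v\rangle>\frac12$ then has $\mu$-measure at least $2$.

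On this part, (8.4) gives $\cosh d\le\cosh r'\le(1-0.4\,\delta)\cosh r$, so
$$\frac{\sinh r}{s}\ \ge\ \frac{\cosh r}{\cosh d}\ \ge\ 1+0.4\,\delta .$$
Everywhere on $P$ we have $\sinh r\ge s$. Using (8.3), we conclude that
$$\operatorname{length}(P)\ \ge\ \int_P\sinh r\ d\mu\ \ge\ 2\pi s-2g+0.8\,s\,\delta .\qquad∎$$

## 9. Proof of Theorem 1.

Fix $k$. Suppose we have a sequence $d\to\infty$, and pairs $K_1,K_2$ of linking number $k$ at distance at least $d$. Suppose that either the left side of (1) is at most the right side throughout the sequence, or the same is true of (2).

We will show that, along a subsequence, equality holds and the curves have the stated form. Together with section 4, this proves the theorem.

**Step 1. The lengths are nearly whole numbers of units.**

By Lemma 1, each length is at least $2\pi s$. So both ratios $L_i/2\pi s$ are bounded, and we may assume that
$$L_1/2\pi s\to B,\qquad L_2/2\pi s\to A .$$
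Theorem 2 gives $k\le\lfloor A\rfloor\lfloor B\rfloor$.

In case (1), we have $A+B\le\lceil2\sqrt k\,\rceil$. By (4.1), it follows that $A$ and $B$ are integers with $A+B=\lceil2\sqrt k\,\rceil$. In case (2), we have $AB\le k$, so $A$ and $B$ are integers with $AB=k$. In both cases,
$$(A-1)B<k\qquad\text{and}\qquad A(B-1)<k . \tag{9.1}$$
Write
$$L_1=2\pi sB+e_1,\qquad L_2=2\pi sA+e_2,$$
where $e_1$ and $e_2$ are $o(s)$.

A ***cut*** of $K_1$ is a choice of $B$ parameter values which divide it into arcs of length at most $3\pi s$. The ***gap*** of the cut is the diameter of the set of cut points in $H^3$. Its ***pieces*** are the arcs, each closed up with its chord. We define cuts of $K_2$ in the same way, with $A$ arcs.

**Step 2. There are cuts whose gaps tend to zero.**

By symmetry, it suffices to treat $K_1$. Apply sections 6 and 7 with $K=K_1$, taking for $Y$ a polygon so close to $K_2$ that length and distance change by $o(1)$.

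For large $d$, every independent set has at most $A$ members, by (7.1). Every set $N_{2D}(j)$ has at most $B$ members, by Lemma 3. By (7.2) and (9.1), some level $j$ has $|N_D(j)|=B$. For this level, $N_{2D}(j)=N_D(j)$.

The times belonging to $N_D(j)$ divide $K_1$ into $B$ arcs. Each has length at least $\ell$, and hence at most $(2\pi+o(1))s$. So these times form a cut. It remains to show that
$$\delta=\operatorname{dist}(p_j,p_i)\to0\qquad\text{for each } i\in N_D(j),\ i\ne j .$$

Let $I$ be a maximal independent set containing $j$. By (7.2) and (9.1), it has exactly $A$ members. Replacing $j$ by $i$ leaves it independent. Indeed, by Lemma 3 a $D$-twin of $i$ lies in $N_{2D}(j)=N_D(j)$, and so cannot be a member of $I$ other than $j$.

Apply the Key Lemma to both independent sets. We get
$$\max\big(f_j\mathbf 1_{Y_j},\ f_i\mathbf 1_{Y_i}\big)+\sum_{m\in I-\{j\}}f_m\mathbf 1_{Y_m}\ \le\ \frac{1+o(1)}s .$$
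Now integrate over $Y$, and apply Lemma 2 to the $A-1$ terms of the sum. The maximum is found to have integral at most $2\pi+o(1)$. But by Lemma 2, each of its two entries has integral at least $2\pi-o(1)$. Therefore
$$\operatorname{Per}(E_j;\Delta_j)\to2\pi\qquad\text{and}\qquad\int_Y\big|f_j\mathbf 1_{Y_j}-f_i\mathbf 1_{Y_i}\big|\to0 .$$
The second limit implies that $\varphi_i/\varphi_j\to1$ in measure, with respect to the visual perimeter measure of $E_j$.

Identify the sphere at infinity with the unit tangent sphere at $p_j$, and let $v$ be the direction of $p_i$. The sets $E_j$ have area and perimeter both tending to $2\pi$. So a subsequence converges to a hemisphere, and their perimeter measures converge weakly to arc length on a great circle.

The ratio of the two visual densities is
$$\frac{\varphi_i}{\varphi_j}(\xi)=\frac1{\cosh\delta-\langle\xi,v\rangle\sinh\delta}.$$
If $\delta\to\delta_\infty\in(0,\infty]$ along a subsequence, then $\langle\xi,v\rangle$ equals the positive constant $\tanh(\delta_\infty/2)$ on the great circle, which is impossible. So $\delta\to0$.

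**Step 3. Every arc is nearly minimal.**

By compactness, each curve has a cut of least gap. Choose such cuts, and let $g_1$ and $g_2$ be their gaps. By Step 2, both tend to zero.

Consider the $A\times B$ matrix of linking numbers between the pieces of $K_2$ and the pieces of $K_1$. The chords of each curve form a tiny closed polygon, far from the other curve and its chords. So the entries of the matrix add up to $k$.

The pieces have length at most $(3\pi+o(1))s$, and pieces of different curves are at distance at least $d-o(1)$. By Theorem 2, every entry is at most $1$. Then (9.1) shows that some row consists entirely of $1$'s, and so does some column. In particular, every piece links a piece of the other curve.

Suppose that a point is at distance at least $d$ from both ends of a segment of length at most $g_1$. Then its distance $d'$ from the segment satisfies
$$\cosh d'\ \ge\ \frac{\cosh d}{\cosh(g_1/2)}.$$
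For large $d$, this gives $\sinh d'\ge s\,(1-g_1^2/4)$.

Apply Lemma 1 to an arc of $K_2$, taking for $Y$ a piece of $K_1$ which it links. We find that every arc of $K_2$ has length at least
$$2\pi s-2s\,g_1^2-2g_2 . \tag{9.2}$$
Since there are $A$ arcs, each of them has length $(2\pi+o(1))s$.

**Step 4. The gaps must be paid for.**

Let $\sigma$ be a piece of $K_2$ which links every piece of $K_1$ with linking number $1$. Then $Lk(\sigma,K_1)=B$.

By (8.2), a continuous real lift of $\Omega_\sigma$ increases by $4\pi B$ in one circuit of $K_1$. So we can divide $K_1$ into $B$ arcs, along each of which the lift increases by exactly $4\pi$, with $\Omega_\sigma=2\pi\pmod{4\pi}$ at every division point.

Let $g^*$ be the diameter of the set of division points. By Lemma 5, we have $g^*\to0$.

By Lemma 5(a) and (8.2), each new arc, closed up with its chord, links $\sigma$ once. By Lemma 1, each has length at least $(2\pi-o(1))s$, and hence at most $(2\pi+o(1))s$. So the division points form a cut of $K_1$, and therefore
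$$g^*\ge g_1 .$$

Apply Lemma 5(b) to two division points at distance $g^*$. It shows that the arc of $\sigma$ has length at least
$$2\pi s+\tfrac12s\,g_1-2g_2 .$$
Add the estimate (9.2) for the other $A-1$ arcs of $K_2$, and recall that $g_1\to0$. With $M=2\max(A,B)$, we get the first of the following inequalities for large $d$. The second follows by symmetry.
$$e_2\ \ge\ \tfrac14s\,g_1-Mg_2,\qquad\qquad e_1\ \ge\ \tfrac14s\,g_2-Mg_1 . \tag{9.3}$$

**Step 5. Conclusion.**

Adding the two inequalities gives
$$e_1+e_2\ \ge\ \big(\tfrac14s-M\big)(g_1+g_2). \tag{9.4}$$
In case (1), our hypothesis says that $e_1+e_2\le0$. So $g_1=g_2=0$ for large $d$, and then (9.3) gives $e_1=e_2=0$.

In case (2), put $\kappa=4M/s$. For large $d$, the inequalities (9.3) give
$$e_1+\kappa e_2\ge0\qquad\text{and}\qquad e_2+\kappa e_1\ge0 .$$
Suppose that $e_1<0$. Then $e_2>0$, and
$$L_1L_2-4\pi^2ks^2\ =\ e_1L_2+2\pi sB\,e_2\ \ge\ e_2\,(2\pi sB-\kappa L_2)\ >\ 0,$$
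contrary to hypothesis. So $e_1\ge0$, and likewise $e_2\ge0$. The hypothesis now forces $e_1=e_2=0$, and (9.4) gives $g_1=g_2=0$.

Thus equality holds in both cases, and all the cut points of each curve coincide. Each arc is therefore a closed loop. By (9.2) and its counterpart for $K_1$, each loop has length exactly $2\pi s$.

Each loop links a loop of the other curve. By (8.2), there is a point $p$ on the other curve from which its solid angle is $2\pi$. By Lemma 4, its visual curve from $p$ has length at least $2\pi$. But the loop has length $2\pi s$ and stays at distance at least $d$ from $p$. So it lies on the sphere of radius $d$ about $p$, and its visual curve is a great circle traversed once.

Each loop is therefore a round circle of radius $d$. This completes the proof of Theorem 1. ∎
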